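\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thmM}{MacPherson's theorem}
\newtheorem*{thmB}{Behrend's theorem}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\csm}{c^{\mathrm{SM}}}
\newcommand{\de}{\,\mathrm{d}e}

\begin{document}
\baselineskip=14.5pt
\title{Reduced stable pair invariants via MacPherson classes}
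\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a K3 surface and $E$ an elliptic curve.
By a theorem of Oberdieck, the stable pair invariants of $S \times E$ defined by the reduced virtual class
equal the Behrend weighted Euler characteristics of the moduli spaces modulo translation.
We give a short proof which constructs no new obstruction theory.
Up to sign, the reduced class is the $1$-dimensional MacPherson class of the Behrend function.
By functoriality it is a sum of orbits, and their total weight is the Euler characteristic in question.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Pandharipande--Thomas theory}
Moduli spaces of stable pairs on a nonsingular projective Calabi--Yau threefold
have symmetric perfect obstruction theories \cite{PT, HT}.
For any projective scheme $Y$ with such a theory, Behrend \cite{B} proved
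\begin{equation} \label{BehrendFormula}
\deg\, [Y]^{\vir} \ = \ \int_Y \nu_Y \de \ := \ \sum_{k} k \cdot e\big( \nu_Y^{-1}(k) \big),
\end{equation}
where $\nu_Y$ is the Behrend function and $e$ is the Euler characteristic.
Stable pair invariants are therefore both deformation invariant and computable by stratification.

Consider the threefold
\[ X = S \times E, \]
with $S$ a nonsingular projective K3 surface and $E$ an elliptic curve.
Fix a non-zero curve class $\beta \in H_2(S,\BZ)$ and integers $n$ and $d \geq 0$. We write
\[ P = P_n(X,(\beta,d)) \]
for the projective scheme of stable pairs $I = [\CO_X \to F]$ with $\chi(F) = n$ and $[F] = \beta + d[E]$.
For $Y = P$ both sides of \eqref{BehrendFormula} vanish. Each side has a reduced replacement.

\vspace{5pt}
\noindent (i) Removing a trivial factor from the obstruction sheaf gives a class
$[P]^{\red}$ of dimension $1$ \cite{MPT, KT}.
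Choose any $\beta^{\vee} \in H^2(S,\BQ)$ with $\langle \beta, \beta^{\vee} \rangle = 1$,
let $\omega \in H^2(E,\BZ)$ be the point class, and pull both back to $X$.
The \emph{incidence invariant} \cite{OP} is
\[ \widetilde{\mathsf{N}}^X_{n,(\beta,d)} = \int_{[P]^{\red}} \tau_0( \beta^{\vee} \cup \omega ). \]

\vspace{5pt}
\noindent (ii) Translation by $E$ acts on $P$, with Deligne--Mumford quotient stack $P/E$.
The \emph{quotient invariant} \cite{Bryan} is the weighted orbifold Euler characteristic
\[ \mathsf{N}^X_{n,(\beta,d)} = \int_{P/E} \nu_{P/E} \de . \]

\vspace{5pt}
Our purpose is a short proof of the main theorem of \cite{O}.

\begin{thm}[Oberdieck] \label{Main}
For all $n$, all $d \geq 0$ and all $\beta \neq 0$,
\[ \mathsf{N}^X_{n,(\beta,d)} = \widetilde{\mathsf{N}}^X_{n,(\beta,d)} . \]
\end{thm}

\subsection{Virtual classes}
We denote the action and the quotient map by
\[ m : E \times P \to P, \ (x,I) \mapsto I + x, \qquad \pi : P \to P/E. \]
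A constructible function $\psi : P \to \BQ$ can be integrated along the orbits:
\begin{equation} \label{Push}
(\pi_{\ast} \psi)(\pi(I)) = \int_{x \in E} \psi(I + x) \de .
\end{equation}
It also has MacPherson classes $\csm_k(\psi) \in A_k(P)$, which we recall in Section~\ref{SecPrelim}.
In these terms the reduced class is a sum of orbits.

\begin{thm} \label{Orbits}
There is a constructible function $\psi : P \to \BQ$ with $\pi_{\ast} \psi = \nu_{P/E}$.
Every such function satisfies
\[
[P]^{\red} = m_{\ast}\big( [E] \times \csm_0(\psi) \big)
\quad \text{and} \quad
\deg \csm_0(\psi) = \mathsf{N}^X_{n,(\beta,d)} .
\]
\end{thm}

Theorem~\ref{Main} follows because the insertion pulls back to a class of degree $1$ under each orbit map $E \to P$.
The function $\psi$ is found in Section~\ref{SecSlices} by cutting the orbits with hyperplanes.
In Section~\ref{SecVirtual} we prove
\begin{equation} \label{Key}
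[P]^{\red} = - \csm_1(\nu_P)
\end{equation}
and deduce both theorems.
The comparison of cycle classes \cite[Theorem 2]{O} is recovered as Corollary~\ref{Kummer}.

The group action plays no role in \eqref{Key}.
Once \eqref{Key} is known, obstruction theories play no further role.
Since $\nu_P$ depends only on the scheme $P$, it is automatically $E$-invariant,
and no compatibility between the obstruction theory and the action has to be checked.

\vspace{4pt}
\noindent \textbf{Remark.}
The proof in \cite{O} applies \eqref{BehrendFormula} to a slice $\CK \subset P$ of the action.
Following Gulbrandsen \cite{G}, the slice is a fiber of a map $P \to E$ built from a Fourier--Mukai transform.
To give $\CK$ a symmetric obstruction theory, one shows with Atiyah classes
that the semiregularity map is Serre dual to the translation vector field,
removes both from the deformation complex, and proves that the result is still symmetric.
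Hotchkiss and Perry \cite[Section 14]{HP} construct symmetric obstruction theories directly on quotient stacks,
in the setting of Calabi--Yau categories.

None of these constructions is needed here.
Besides standard intersection theory and Siebert's formula \cite{Si}, which \cite{O} also uses, we rely on two results:
MacPherson's theorem \cite{M} and Behrend's description of the obstruction cone \cite{B}.
They are the two results from which \eqref{BehrendFormula} itself is deduced.

\vspace{4pt}
\noindent \textbf{Remark.}
Up to sign conventions, the class $\csm(\nu_Y)$ was introduced by Aluffi \cite{A}.
Equation \eqref{Key} comes from the case $k=1$ of Proposition~\ref{PropAluffi} below.
The case $k=0$ is due to Behrend, and our proof carries his argument over to all $k$.
For singularity subschemes of hypersurfaces, a formula of this kind in all dimensions is in \cite{A}.
What we add is the interpretation of the $1$-dimensional term as the reduced class,
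and its evaluation by a constructible slice.

\section{Preliminaries} \label{SecPrelim}
We work over $\BC$. Chow groups and constructible functions have rational coefficients.
Segre classes of cones are as in \cite[Section 4.1]{F}.

\subsection{The reduced class} \label{SecReduced}
Let $E^{\bullet}$ be the standard symmetric obstruction theory of $P$. It has rank $0$.
The dual of the semiregularity map is a morphism $\CO_P[1] \to E^{\bullet}$,
and its cone $E^{\bullet}_{\red}$ underlies a perfect obstruction theory \cite{KT}.
By definition $[P]^{\red}$ is the associated virtual class.
All we use about this theory is the relation
\begin{equation} \label{Kclass}
[E^{\bullet}_{\red}] = [E^{\bullet}] + [\CO_P] \ \in K^0(P).
\end{equation}

Let $\BF$ be the universal sheaf on $X \times P$, which is flat over $P$.
The insertion $\tau_0(\beta^{\vee} \cup \omega)$ of \cite{PT} is cap product with
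\[ \tau = \pi_{P \ast}\big( \ch_2(\BF) \cup \beta^{\vee} \cup \omega \big) \ \in H^2(P,\BQ), \]
where $\pi_{P \ast}$ is integration over the factor $X$.

\subsection{MacPherson classes}
Let $Y$ be a projective scheme and let $\Con(Y)$ be its space of constructible functions.
The pushforward along a morphism $f$ is defined by $(f_{\ast} \psi)(y) = \int_{f^{-1}(y)} \psi \de$.
It is functorial in $f$, and in particular preserves integrals.

Embed $Y$ in a projective space $M$.
The Nash blow-up $\mu : \widetilde{Z} \to Z$ of a closed subvariety $Z \subset Y$
is the closure, in the Grassmann bundle of $T_M$, of the set of tangent spaces at smooth points of $Z$.
Let $\widetilde{T} \subset \mu^{\ast} T_M$ be the tautological subbundle.
The local Euler obstructions $\Eu_Z$ form a basis of $\Con(Y)$.
They are multiplicative under products, and $\Eu_Z = 1_Z$ if $Z$ is smooth \cite[Section 3]{M}.
Define a linear map $\csm : \Con(Y) \to A_{\ast}(Y)$ by
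\begin{equation} \label{Mather}
\csm(\Eu_Z) = \mu_{\ast}\big( c(\widetilde{T}) \cap [\widetilde{Z}] \big),
\end{equation}
and let $\csm_k$ be its component of dimension $k$.

\begin{thmM}[{\cite{M}, \cite[Example 19.1.7]{F}}]
For every morphism $f$ of projective schemes, $\csm \circ f_{\ast} = f_{\ast} \circ \csm$.
In particular, $\deg \csm_0(\psi) = \int_Y \psi \de$.
\end{thmM}

We need an easy case of Kwieci\'nski's product formula \cite{Kw}.

\begin{lemma} \label{LemmaProduct}
Let $q : E \times Y \to Y$ be the projection. For all $\psi \in \Con(Y)$,
\[ \csm(q^{\ast} \psi) = [E] \times \csm(\psi). \]
\end{lemma}
\begin{proof}
We may take $\psi = \Eu_Z$, so that $q^{\ast} \psi = \Eu_{E \times Z}$.
The Nash blow-up of $E \times Z$ is $E \times \widetilde{Z}$, with tautological bundle $T_E \oplus \widetilde{T}$.
Since $T_E$ is trivial, \eqref{Mather} gives the claim.
\end{proof}

\section{Constructible slices} \label{SecSlices}
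\subsection{Orbits}
For a point $I = [\CO_X \to F]$ of $P$, consider the orbit map
\[ o_I : E \to P, \quad x \mapsto I + x. \]
It classifies the family $a^{\ast} I$, where
\[ a : X \times E \to X, \quad ((s,y),x) \mapsto (s, y - x). \]
The next lemma is the calculation of \cite[Section 3.4]{O}, carried out on a single orbit.

\begin{lemma} \label{LemmaDegree}
For every $I \in P$ we have $\int_E o_I^{\ast} \tau = 1$.
\end{lemma}
\begin{proof}
Since $(\id_X \times o_I)^{\ast} \BF = a^{\ast} F$,
\[ \int_E o_I^{\ast} \tau = \int_{X \times E} a^{\ast} \ch_2(F) \cup \beta^{\vee} \cup \omega . \]
The class $\omega$ is dual to the divisor $\{ y = 0 \}$,
which $a$ maps isomorphically onto $X$, compatibly with the projections to $S$.
The integral is therefore $\int_X \ch_2(F) \cup \beta^{\vee} = \langle \beta, \beta^{\vee} \rangle = 1$.
\end{proof}

In particular $o_I$ is non-constant, hence finite.
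So all stabilizers are finite and all orbits are irreducible projective curves.

\subsection{Integration along orbits}
Constructible functions on $P/E$ correspond under $\pi^{\ast}$ to invariant constructible functions on $P$.
Let $q : E \times P \to P$ be the projection.
The fiber of $m$ over $I$ is $\{ (-x, I+x) : x \in E \}$, so \eqref{Push} can be written as
\begin{equation} \label{Average}
\pi^{\ast} \pi_{\ast} \psi = m_{\ast} q^{\ast} \psi .
\end{equation}
This shows also that $\pi_{\ast} \psi$ is constructible.

\begin{prop} \label{PropSlice}
The map $\pi_{\ast} : \Con(P) \to \Con(P/E)$ is surjective, and
\[ \int_{P/E} \pi_{\ast} \psi \de = \int_P \psi \de \quad \text{for all } \psi \in \Con(P). \]
\end{prop}
\begin{proof}
Embed $P$ in $\BP^N$, with coordinate hyperplanes $H_0, \dots, H_N$.
Let $Y_i \subset P$ be the set of points whose whole orbit lies in $H_j$ for every $j < i$.
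It is the intersection of all translates of a closed set, so it is closed and invariant. We have
\[ P = Y_0 \supset Y_1 \supset \dots \supset Y_{N+1} = \varnothing. \]
Define the constructible set
\[ K = \bigcup_{i=0}^{N} \, (Y_i \setminus Y_{i+1}) \cap H_i . \]
Each orbit lies in exactly one $Y_i \setminus Y_{i+1}$.
It is then an irreducible projective curve not contained in $H_i$,
and so meets $K$ in a finite non-empty set.
As the orbit maps are finite, $r = \pi_{\ast} 1_K$ takes values in the positive integers.
For any $\phi \in \Con(P/E)$, the function $\psi = 1_K \cdot \pi^{\ast}(\phi / r)$ satisfies $\pi_{\ast} \psi = \phi$.

For the second claim, note that the fiber of $\pi$ over $\pi(I)$ is $o_I : E \to P$,
so \eqref{Push} is integration over the fibers of $\pi$.
The orbifold Euler characteristic is additive over strata and multiplicative under finite \'etale covers,
and $P/E$ has a stratification in which each stratum has a finite \'etale cover of constant degree by a scheme \cite[Section 1.3]{B}.
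Base change to such a cover multiplies the contribution of the stratum to either side by the degree.
It also turns $\pi$ into a morphism of schemes, for which pushforward preserves integrals.
\end{proof}

\section{Virtual classes} \label{SecVirtual}
\subsection{Obstruction cones}
Let $Y$ be a closed subscheme of a projective space $M$, with normal cone $C_{Y/M}$.
For a perfect obstruction theory $F^{\bullet}$ on $Y$ set
\[ \sigma(F^{\bullet}) = c\big( (F^{\bullet})^{\vee} \big)^{-1} \, c(T_M|_Y) \cap s(C_{Y/M}) \ \in A_{\ast}(Y), \]
and let $\sigma_k(F^{\bullet})$ be the component of dimension $k$.
Siebert's formula \cite[Theorem 4.6]{Si} for the virtual class of $F^{\bullet}$ is
\begin{equation} \label{Siebert}
[Y]^{\vir} = \sigma_{\operatorname{rk} F^{\bullet}}(F^{\bullet}).
\end{equation}

Let $\Ob = h^1((F^{\bullet})^{\vee})$.
Every surjection $V \to \Ob$ from a vector bundle determines a pure-dimensional \emph{obstruction cone} $C_V \subset V$
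\cite[Propositions 2.2 and 2.6]{B}. These cones have two properties:
\begin{enumerate}
\item[(a)] If $(F^{\bullet})^{\vee} = [F_0 \to F_1]$ is a resolution by vector bundles,
then $C_{F_1}$ is the cone of Behrend and Fantechi \cite{BF}.
\item[(b)] If $W \to V$ is a surjection of vector bundles, then $C_W$ is the preimage of $C_V$.
\end{enumerate}
The calculation behind \eqref{Siebert} applies to each of them.

\begin{lemma} \label{LemmaCone}
For every such surjection $V \to \Ob$ we have $\sigma(F^{\bullet}) = c(V) \cap s(C_V)$.
\end{lemma}
\begin{proof}
An exact sequence of cones $0 \to U \to C' \to C \to 0$, with $U$ a vector bundle,
gives $s(C) = c(U) \cap s(C')$ \cite[Example 4.1.6]{F}.

Since $Y$ is projective, we can choose the resolution in (a) so that the obstruction theory
is a map of complexes to $[I_Y/I_Y^2 \to \Omega_M|_Y]$.
The Behrend--Fantechi cone then sits in the exact sequence
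\[ 0 \to T_M|_Y \to C_{Y/M} \times_Y F_0 \to C_{F_1} \to 0, \]
see \cite[Proposition 2.7]{Si}. Hence
$s(C_{F_1}) = c(T_M|_Y) \, c(F_0)^{-1} \cap s(C_{Y/M})$, which is the claim for $V = F_1$.

For general $V$, choose a vector bundle $W$ surjecting onto the coherent sheaf $V \times_{\Ob} F_1$.
Then $W$ surjects onto both $V$ and $F_1$.
By (b) the sequence $0 \to \ker(W \to V) \to C_W \to C_V \to 0$ is exact, and likewise for $F_1$. Therefore
\[ c(V) \cap s(C_V) = c(W) \cap s(C_W) = c(F_1) \cap s(C_{F_1}). \qedhere \]
\end{proof}

\subsection{Symmetric obstruction theories}
Suppose $F^{\bullet}$ is symmetric. Then $\Ob = \Omega_Y$, and the surjection
$\Omega_M|_Y \to \Omega_Y$ determines an obstruction cone $C \subset \Omega_M|_Y$.
For a subvariety $Z \subset Y$, let $T_Z^{\ast} M \subset \Omega_M$
be the closure of the conormal bundle of the smooth locus of $Z$.

\begin{thmB}[{\cite[Section 4.1 and Corollary 4.15]{B}}]
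The cycle $[C]$ is the characteristic cycle of $\nu_Y$.
That is, there are subvarieties $Z_i \subset Y$ and integers $a_i$ with
\[ [C] = \sum_i a_i \, [T_{Z_i}^{\ast} M], \qquad \nu_Y = \sum_i (-1)^{\dim Z_i} a_i \, \Eu_{Z_i} . \]
\end{thmB}

\begin{prop} \label{PropAluffi}
If $F^{\bullet}$ is symmetric, then for all $k$,
\[ \sigma_k(F^{\bullet}) = (-1)^k \, \csm_k(\nu_Y). \]
\end{prop}
\begin{proof}
Segre classes are additive over the components of a cone \cite[Proposition 4.1]{F}.
By Lemma~\ref{LemmaCone} and Behrend's theorem,
\begin{equation} \label{Sum}
\sigma(F^{\bullet}) = \sum_i a_i \, c(\Omega_M|_Y) \cap s(T_{Z_i}^{\ast} M).
\end{equation}

The summands are given by the conormal formula of Sabbah and Kennedy \cite{Sa, Ke}.
We derive it to fix the signs.
On the Nash blow-up $\mu : \widetilde{Z} \to Z$ of $Z = Z_i$, define a vector bundle $N$ by
\[ 0 \to N \to \mu^{\ast} \Omega_M \to \widetilde{T}^{\vee} \to 0. \]
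Over the smooth locus of $Z$ it is the conormal bundle.
The natural map $\BP(N \oplus 1) \to \BP(T_Z^{\ast} M \oplus 1)$ is thus proper and birational,
and it preserves $\CO(1)$. So $s(T_Z^{\ast} M) = \mu_{\ast}( c(N)^{-1} \cap [\widetilde{Z}] )$, and
\[ c(\Omega_M|_Y) \cap s(T_Z^{\ast} M) = \mu_{\ast}\big( c(\widetilde{T}^{\vee}) \cap [\widetilde{Z}] \big). \]
By \eqref{Mather}, the component of dimension $k$ of this class is $(-1)^{\dim Z - k} \csm_k(\Eu_Z)$.
Substituting into \eqref{Sum} and using the expression for $\nu_Y$ gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{Orbits}}
By \eqref{Kclass}, the theory $E^{\bullet}_{\red}$ has rank $1$ and the same Chern classes as $E^{\bullet}$.
Hence \eqref{Siebert} and Proposition~\ref{PropAluffi} give
\[ [P]^{\red} = \sigma_1(E^{\bullet}_{\red}) = \sigma_1(E^{\bullet}) = - \csm_1(\nu_P), \]
which is \eqref{Key}.

By Proposition~\ref{PropSlice} there are functions $\psi$ with $\pi_{\ast} \psi = \nu_{P/E}$. Take any of them.
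Since $\pi$ is smooth of relative dimension $1$, we have $\pi^{\ast} \nu_{P/E} = - \nu_P$ \cite[Proposition 1.5]{B}.
So \eqref{Average} reads $- \nu_P = m_{\ast} q^{\ast} \psi$.
MacPherson's theorem and Lemma~\ref{LemmaProduct} yield
\[ [P]^{\red} = \csm_1( m_{\ast} q^{\ast} \psi ) = m_{\ast} \csm_1( q^{\ast} \psi ) = m_{\ast}\big( [E] \times \csm_0(\psi) \big). \]
Finally, by MacPherson's theorem and Proposition~\ref{PropSlice},
\[
\pushQED{\qed}
\deg \csm_0(\psi) = \int_P \psi \de = \int_{P/E} \nu_{P/E} \de = \mathsf{N}^X_{n,(\beta,d)}. \qedhere
\popQED
\]

\subsection{Proof of Theorem \ref{Main}}
Let $\psi$ be as in Theorem~\ref{Orbits}, and represent $\csm_0(\psi)$ by a $0$-cycle $\sum_j b_j [I_j]$.
Then $[P]^{\red} = \sum_j b_j \, (o_{I_j})_{\ast} [E]$. By Lemma~\ref{LemmaDegree},
\[
\pushQED{\qed}
\widetilde{\mathsf{N}}^X_{n,(\beta,d)} = \sum_j b_j \int_E o_{I_j}^{\ast} \tau = \sum_j b_j = \mathsf{N}^X_{n,(\beta,d)}. \qedhere
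\popQED
\]

\subsection{The virtual class of the quotient}
In \cite{O} a class $[P/E]^{\vir}$ is defined from a particular slice,
and its pullback to $P$ is shown to be $[P]^{\red}$.
We obtain this equality for any slice with a symmetric obstruction theory.

\begin{cor} \label{Kummer}
Let $\iota : \CK \to P$ be a closed subscheme such that $h = \pi \circ \iota$ is finite \'etale of degree $g > 0$.
Given any symmetric perfect obstruction theory on $\CK$, set $[P/E]^{\vir} = \frac{1}{g} h_{\ast} [\CK]^{\vir}$. Then
\[ \pi^{\ast} [P/E]^{\vir} = [P]^{\red}. \]
\end{cor}
\begin{proof}
Since $\nu_{\CK} = h^{\ast} \nu_{P/E}$, the function $\psi = \frac{1}{g} \iota_{\ast} \nu_{\CK}$
satisfies $\pi_{\ast} \psi = \nu_{P/E}$.
By \eqref{Siebert} and Proposition~\ref{PropAluffi} with $k = 0$,
we have $\csm_0(\psi) = \frac{1}{g} \iota_{\ast} [\CK]^{\vir}$.
Flat base change for $P \times_{P/E} P = E \times P$ gives
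$\pi^{\ast} \pi_{\ast} z = m_{\ast}( [E] \times z )$ for all $z \in A_0(P)$.
Now take $z = \csm_0(\psi)$ and apply Theorem~\ref{Orbits}.
\end{proof}

\end{document}
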